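# A short proof of Ausoni's theorem on the algebraic K-theory of ku

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p\ge5$ we give a new proof of Ausoni's description of $V(1)_*K(ku_p)$ as a module over the higher Bott element $b$. We take the cofiber of $b$ in cyclotomic spectra before applying TC. It is assembled from two shifted copies of $V(1)\otimes THH(\mathbb Z_p)$ and $p-1$ spectra with four-dimensional homotopy and vanishing Tate construction. The theorem then follows from the classical calculation of $TC(\mathbb Z_p)$. The Ausoni–Rognes calculation for the Adams summand is not used; its freeness statement comes out as a corollary.

## 1. Introduction

Fix a prime $p\ge5$. Let $V=V(1)=\mathbb S/(p,v_1)$, a homotopy commutative ring spectrum [Ok], and put $V_*X=\pi_*(V\otimes X)$. The inclusion of line bundles in the units of $ku$ gives a ring map
$$\phi:\mathbb S[K(\mathbb Z,3)]\to K(ku_p).$$
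The group $V_{2p+2}K(\mathbb Z,3)$ has order $p$ and is detected in homology (Lemma 3). The *higher Bott element* is $b=\phi_*(b')$, where $b'$ is a generator. Ausoni takes the generator lifting Cartan's transpotence class. The choice does not affect the following statement.

**Theorem A** (Ausoni [Au10, Theorem 1.1]). *The class $b\in V_{2p+2}K(ku_p)$ is non-nilpotent and satisfies $b^{p-1}=-v_2$. There is a short exact sequence of graded $\mathbb F_p[b]$-modules*
$$0\to\Sigma^{2p-3}\mathbb F_p\to V_*K(ku_p)\to F\to0,$$
*where $\Sigma^{2p-3}\mathbb F_p$ is the $b$-torsion submodule and $F$ is free on $8+4(p-1)$ generators.*

### Previous proofs

* **Ausoni** [Au10] starts from his calculation of the ring $V_*THH(ku)$ [Au05] and from the Ausoni–Rognes calculation for the Adams summand $\ell$ [AR]. He determines the $C_{p^n}$-Tate and homotopy fixed point spectral sequences by induction on $n$, evaluates the restriction map, and treats low degrees separately.
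* **Bayındır** [Ba] gives a shorter argument using weights and logarithmic THH. It gives the result after inverting $v_2$. It takes as input [AR], together with Ausoni's construction of $b$ and calculation of its trace.
* **Schrimpel** [Sch] recovers the unlocalized module using the motivic filtration, following the treatment of $\ell$ by Hahn, Raksit and Wilson [HRW]. He computes motivic versions of THH, $TC^-$ and TP, then syntomic cohomology, and proves that two further spectral sequences collapse. His main theorem states the Bott relation up to a unit. His method also reaches $p=3$, which we do not treat.

### What is new

We prove all of Theorem A, including the sign and the degrees of the generators, without computing $TC^-$, TP or any fixed point spectrum for $ku$ or $\ell$. No motivic filtration or logarithmic structure is needed, and we use no result of the papers just listed.

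The new step is to prove directly that $b$ acts injectively on $V_*TC(ku_p)$. After splitting by Adams weights, multiplication by $b$ becomes a cycle of $p+1$ maps. Two of them are injective, with cokernel a shift of $V_*TC(\mathbb Z_p)$, by connectivity and the projection formula. The other $p-1$ are injective with two-dimensional cokernel because
$$d(u^n)=nu^{n-1}du,\qquad n\not\equiv0\pmod p\quad\text{for }1\le n\le p-1.$$
This is the only Tate differential in the proof. It explains the rank:
$$4p+4=2(p+3)+2(p-1).$$

Several ingredients have precedents. Weights are used in [Au05, ABM, Ba], and the filtration in §4 is that of [AKS]. The spectrum $L$ below is modelled on the relative and logarithmic THH of [HM03, BlM, RSS]. Proposition 2 and Lemmas 3 and 5 have logarithmic counterparts in [RSS, ABM]. Detecting $b$ by a Bockstein, and finding its $p$th power from $K(2)_*K(\mathbb Z,3)$, are ideas of [Au10]. We prove everything we need of these.

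## 2. Conventions and classical inputs

Spectra are implicitly $p$-completed, and we identify rings with their Eilenberg–Mac Lane spectra. Homology has coefficients in $\mathbb F_p$, and $E(-)$ denotes an exterior algebra. We use the following published results.

**(F1) Cyclotomic spectra** [NS; BGT; CMM, §2]. THH is a multiplicative functor from small stable ∞-categories to cyclotomic spectra, and the cyclotomic trace is natural and multiplicative. The spectrum $TC(X)$ is the spectrum of cyclotomic maps $\mathbb S\to X$. For $X$ bounded below there is a fiber sequence
$$TC(X)\to X^{hS^1}\to X^{tS^1}.$$
If $X$ is connective, then $TC(X)$ is $(-1)$-connective. The circle action gives Connes' operator $d$. It is a derivation, and it gives the first differential $xt^k\mapsto \pm d(x)t^{k+1}$ in the homotopy fixed point and Tate spectral sequences [He, §1.4].

**(F2) The integers** (Bökstedt, Bökstedt–Madsen [BM94, BM95]; see also [Ro, LW]). We have
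$$\pi_*(THH(\mathbb Z_p)/p)=E(\lambda)\otimes\mathbb F_p[\mu],\qquad|\lambda|=2p-1,\quad|\mu|=2p,$$
and $\lambda$ is the image of a class in $\pi_{2p-1}TC(\mathbb Z_p)$. The $\mathbb F_p[v_1]$-module $\pi_*(TC(\mathbb Z_p)/p)$ is free on $p+3$ generators, of degrees
$$-1,\ 0,\ 2p-2\qquad\text{and}\qquad1,3,5,\dots,2p-1.\tag{1}$$

**(F3) K and TC** [Du; HM97; BM94, Proposition 10.9]. For $m\ge1$, an $m$-connected map of connective ring spectra induces $(m+1)$-connected maps on $K$ and $TC$. There is a cofiber sequence
$$K(ku_p)\to TC(ku_p)\to\Sigma^{-1}\mathbb Z_p.$$
Its second map is the bottom Postnikov truncation and factors through $TC(\mathbb Z_p)$.

**(F4) Group rings.** The $E_\infty$-map $\mathbb S[K(\mathbb Z,2)]\to KU$ becomes an equivalence on inverting the Bott class [Sn]. For a topological group $G$, the composite
$$\mathbb S[BG]\to K(\mathbb S[G])\to THH(\mathbb S[G])=\mathbb S[\mathrm{Map}(S^1,BG)]$$
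is the inclusion of constant loops, so it is split injective [Wa, Sc].

**(F5) Cartan's calculation** [Ca]. The ring $H^*K(\mathbb Z,3)$ is free graded commutative on Steenrod operations applied to the fundamental class $\iota$. The generators of degree less than $2p^3$ are
$$\iota,\quad P^1\iota,\quad\beta P^1\iota,\quad P^pP^1\iota,\quad\beta P^pP^1\iota,$$
of degrees $3$, $2p+1$, $2p+2$, $2p^2+1$, $2p^2+2$. The ring $H_*K(\mathbb Z,3)$ has divided powers, so $p$th powers of positive-degree classes vanish.

**(F6) Toda's calculation** [To, Theorem 5.2]. For $t\le2p^2+2p$, the group $\pi_tV$ is $\mathbb F_p$ when $t$ is one of
$$0,\ \ 2p-3,\ \ 2p^2-2p-2,\ \ 2p^2-2p-1,\ \ 2p^2-5,\ \ 2p^2-2,\ \ 2p^2+2p-6,\ \ 2p^2+2p-5,$$
and is zero otherwise. The class $v_2$ generates $\pi_{2p^2-2}V$.

**(F7) The Ravenel–Wilson relation** [RW, §§5, 9, 12]. Let $a_{(i)}\in K(2)_{2p^i}BC_p$, for $i=0,1$, be the classes mapping to the standard generators $\beta_{p^i}$ of $K(2)_*\mathbb{CP}^\infty$. The image $y$ of $a_{(0)}\otimes a_{(1)}$ under the cup product and Bockstein
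$$BC_p\wedge BC_p\to K(\mathbb Z/p,2)\to K(\mathbb Z,3)$$
is nonzero and satisfies $y^p=-v_2y$.

## 3. Weights and two exact sequences

Put $A=ku_p$, so that $\pi_*A=\mathbb Z_p[u]$ and $V_*A=\mathbb F_p[u]/u^{p-1}$. Put $G=K(\mathbb Z_p,2)$. Replacing $K(\mathbb Z,2)$ and $K(\mathbb Z,3)$ by $G$ and $BG$ does not change their $p$-complete suspension spectra.

The group $\Delta=\mu_{p-1}\subset\mathbb Z_p^\times$ acts on $G$. Invert the Bott class in $\mathbb S[G]$, complete, and take the connective cover. By (F4), this gives an action of $\Delta$ on the $E_\infty$-ring $A$, with $\delta(u)=\delta\cdot u$. The maps $\mathbb S[G]\to A$ and
$$\phi:\mathbb S[BG]\to K(\mathbb S[G])\to K(A)$$
are equivariant by construction.

A class has *weight* $n\in\mathbb Z/(p-1)$ if each $\delta\in\Delta$ multiplies it by $\delta^n$. The idempotents of $\mathbb Z_p[\Delta]$ split any spectrum or cyclotomic spectrum $X$ with $\Delta$-action into weight summands $X^{(n)}$. Weights add under products.

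Put $T=THH(A)$ and $R=THH(\mathbb Z_p)$. Since $\mathbb Z_p=A/u$ is a perfect $A$-module, extension and restriction of scalars both preserve perfect modules. They induce $\Delta$-equivariant maps of cyclotomic $T$-modules
$$q:T\to R,\qquad\tau:R\to T.$$
Define
$$I=\operatorname{fib}(q),\qquad L=\operatorname{cofib}(\tau).$$
Both are connective. Since $\Delta$ acts trivially on $\mathbb Z_p$, the spectrum $R$ has weight zero. Thus
$$I^{(n)}=T^{(n)}=L^{(n)}\qquad\text{for }n\not\equiv0\pmod{p-1}.\tag{2}$$

Write $M=V_*TC(A)$ and $Z=V_*TC(\mathbb Z_p)$. By (F2), $Z$ is the quotient of $\pi_*(TC(\mathbb Z_p)/p)$ by $v_1$. It has dimension $p+3$, with a basis in the degrees (1).

**Lemma 1.** *There are short exact sequences of $M$-modules*
$$0\to V_*TC(I)\to M\to Z\to0,\qquad0\to M\to V_*TC(L)\to\Sigma Z\to0.$$
*The class $\lambda$ lifts to a weight-zero class in $\pi_{2p-1}TC(A)$.*

*Proof.* The ring $\ell=A^{h\Delta}$ has homotopy $\mathbb Z_p[u^{p-1}]$, so $\ell\to\mathbb Z_p$ is $(2p-2)$-connected. By (F3), $TC(\ell)\to TC(\mathbb Z_p)$ is onto on $\pi_*$ and $V_*$ in degrees at most $2p-1$. This map factors through $TC(A)^{(0)}$. Hence $\lambda$ lifts, and $M\to Z$ is onto by (1).

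It follows that $Z$ is generated by $1$ as an $M$-module. The $M$-linear map $\tau_*:Z\to M$ sends $1$ to the image of
$$[\mathbb Z_p]=[A]-[\Sigma^2A]=0\in K_0(A).$$
So $\tau_*=0$. ∎

We also write $\lambda$ for this lift and for its image in $\pi_*T$. It satisfies $d\lambda=0$, because it comes from $T^{hS^1}$.

## 4. The homotopy of $I$

Let
$$\Lambda=E(\lambda,\theta)\otimes\mathbb F_p[\mu],\qquad|\theta|=1.$$
The symbol $\theta$ stands for $du/u$.

**Proposition 2.** *For $1\le n\le p-1$ there are isomorphisms $V_*I^{(n)}\cong u^n\Lambda$ with the following properties.*

1. *For $n\ge2$, the product $V_*I^{(1)}\otimes V_*I^{(n-1)}\to V_*I^{(n)}$ corresponds to multiplication in $\Lambda[u]$.*
2. *The reductions of the integral classes $u^n$, $d(u^n)$, $\lambda u^n$, $\lambda\,d(u^n)$ correspond to $u^n$, $nu^n\theta$, $u^n\lambda$, $nu^n\lambda\theta$.*

*Proof.* Filter $A$ by its $2n$-connective covers $F^nA$, and form the cyclic bar construction in filtered spectra. This gives a multiplicative, $S^1\times\Delta$-equivariant filtration $F^nT$ of $T$. The spectrum $F^nT$ is $2n$-connective, and $\operatorname{gr}T=THH(\operatorname{gr}A)$. In particular $\operatorname{gr}^0T=R$ and $F^1T=I$.

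The spectrum $\mathbb Z_p\otimes_R\operatorname{gr}T$ is the Hochschild homology of $\operatorname{gr}A$ over $\mathbb Z_p$. Since $\pi_*\operatorname{gr}A=\mathbb Z_p[u]$ is polynomial, its homotopy is $\mathbb Z_p[u]\otimes E(du)$. The functor $\mathbb Z_p\otimes_R-$ detects equivalences of bounded below $R$-modules. So for $n\ge1$,
$$\operatorname{gr}^nT\ \text{ is the free $R$-module on }u^n\text{ and }u^{n-1}du.\tag{3}$$
Thus $\operatorname{gr}^nT$ has weight $n$. Writing $u^n\theta$ for $u^{n-1}du$, its mod $p$ homotopy is $u^n\Lambda$. The ring map $V\to\mathbb F_p$ gives maps
$$\rho_n:V_*F^nT\to\pi_*(\mathbb F_p\otimes_{\mathbb Z_p}\operatorname{gr}^nT),\qquad n\ge0,$$
which are compatible with products.

We claim that for $n\ge1$ the map $\rho_n$ is an isomorphism on the weight $n$ summand. By (3) and connectivity, multiplication by $u$ is an equivalence $\Sigma^2F^nT\to F^{n+1}T$. Hence $\mathbb Z_p\otimes_AF^nT\simeq\operatorname{gr}^nT$. The Postnikov tower of $V\otimes A$ therefore gives a finite filtration of
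$$V\otimes F^nT=(V\otimes A)\otimes_AF^nT$$
with layers $\mathbb F_p\{u^j\}\otimes_{\mathbb Z_p}\operatorname{gr}^nT$ for $0\le j\le p-2$. The $j$th layer has weight $n+j$. Only the layer $j=0$ has weight $n$, and the projection to it is $\rho_n$. This proves the claim.

Finally let $1\le n\le p-1$. The cofiber of $F^nT\to I$ has only the weights $1,\dots,n-1$, so this map is an equivalence in weight $n$. Together with $\rho_n$, it gives the required isomorphism. Properties 1 and 2 follow from multiplicativity and the Leibniz rule. ∎

## 5. The Bott element

**Lemma 3.** *The Hurewicz map $V_{2p+2}BG\to H_{2p+2}BG=\mathbb F_p$ is an isomorphism. The class $b$ has weight one, and its trace in $V_*T^{(1)}=u\Lambda$ is*
$$u(c\mu+c'\lambda\theta)\qquad\text{with }c\in\mathbb F_p^\times,\ c'\in\mathbb F_p.$$

*Proof.* In this range the Atiyah–Hirzebruch spectral sequence for $V_*BG$ has only the rows $0$ and $2p-3$. Since $H_4BG=H_5BG=0$, the first assertion follows.

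Each $\delta\in\Delta$ multiplies $\iota$, and hence $\beta P^1\iota$, by $\delta$. So $b'$ and $b$ have weight one. For degree reasons the trace of $b$ has the stated form, and we must show $c\ne0$.

Consider the natural exact sequence
$$\pi_{2p+2}(Y/p)\to V_{2p+2}Y\xrightarrow{\ j\ }\pi_3(Y/p).$$
If $j(b')$ were zero, there would be a stable map $S^{2p+1}\cup_pe^{2p+2}\to\mathbb S[BG]$ pulling $\beta P^1\iota$ back nontrivially. This is impossible, because $\iota$ pulls back to zero. So $j(b')\ne0$.

Below degree $2p-3$, the homotopy of $\mathbb S[G]$ equals its $p$-adic homology. Hence $\mathbb S[G]\to A$ is $4$-connected, and so is the induced map on THH. By (F4), the map $\pi_3(\mathbb S[BG]/p)\to\pi_3(T/p)$ is therefore injective. So $j$ is nonzero on the trace of $b$.

On the other hand, $j$ kills $u\lambda\theta$, which is the reduction of the integral class $\lambda\,du$. Hence $c\ne0$. ∎

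The next lemma is used only for the relation in Theorem A, not for freeness.

**Lemma 4.** *We have $(b')^p=-v_2b'$ in $V_*BG$.*

*Proof.* The class $(b')^p$ has weight one and degree $m=2p^2+2p$. A homology class dual to a monomial of length $k$ in Cartan's generators has weight $k$. In degrees at most $m$, the monomials with $k\equiv1\pmod{p-1}$ are the five generators in (F5) and, writing $w=\beta P^1\iota$,
$$\iota\,(P^1\iota)\,w^{p-2},\qquad\iota\, w^{p-1},\qquad(P^1\iota)\,w^{p-1},\qquad w^p.$$
For their degrees $s$, the differences $m-s$ lie in
$$\{2p^2+2p-3,\ \ 2p^2-1,\ \ 2p^2-2,\ \ 2p,\ \ 2p-1,\ \ 2p-2,\ \ 1,\ \ 0\}.$$
By (F6), the Atiyah–Hirzebruch spectral sequence in weight one and total degree $m$ is therefore concentrated in $H_mBG$ and $H_{2p+2}BG\cdot v_2$. The Hurewicz image of $(b')^p$ vanishes by (F5). So $(b')^p=\kappa v_2b'$ for some $\kappa\in\mathbb F_p$.

Let $k(2)$ be connective Morava K-theory. Since $V\otimes V$ has dimension $4p<2p^2-3$, the ring map $V\to\mathbb F_p$ lifts uniquely to a ring map $V\to k(2)$. With the standard normalization, it sends $v_2$ to $v_2$.

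Below degree $2p^2-2$, the $k(2)$-homology of a space equals its mod $p$ homology. Thus the classes $a_{(0)}$ and $a_{(1)}$ of (F7), and hence $y$, lift to $k(2)$-homology. Likewise $b'$ maps to a generator of $k(2)_{2p+2}BG=\mathbb F_p$. So $b'$ maps to a nonzero multiple of $y$ in $K(2)_*BG$, and (F7) gives $\kappa=-1$. ∎

## 6. The spectrum $L$ is a shift of $I$

The next lemma says that "$I=u\cdot L$". It makes no assertion about circle actions.

**Lemma 5.** *There are isomorphisms $V_kL^{(n)}\cong V_{k+2}I^{(n+1)}$, for all $k$ and $n$, that commute with multiplication by $b$.*

*Proof.* For a colimit-preserving endofunctor $e$ of a module category, let $\langle e\rangle$ denote its trace, that is, THH with coefficients in the corresponding bimodule. The trace is exact in $e$, and there is a natural equivalence $\langle gf\rangle\simeq\langle fg\rangle$. If $f$ has a colimit-preserving right adjoint $g$, then the map that $f$ induces on THH is
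$$\langle1\rangle\xrightarrow{\text{unit}}\langle gf\rangle\simeq\langle fg\rangle\xrightarrow{\text{counit}}\langle1\rangle;\tag{4}$$
see [HSS, §§2.1, 4.5].

Consider the adjunctions $f\dashv g\dashv h$, where $f=\mathbb Z_p\otimes_A-$, the functor $g$ is restriction of scalars, and $h=\operatorname{Hom}_A(\mathbb Z_p,-)$. Then $f$ induces $q$ and $g$ induces $\tau$. Let $W$ denote the threefold suspension, with the $\Delta$-action twisted so as to raise weights by one.

We have $h=D\otimes_A-$, where $D=\operatorname{Hom}_A(\mathbb Z_p,A)$. There is a fiber sequence
$$D\to A\to\operatorname{Hom}_A(F^1A,A),$$
whose last term has homotopy $u^{-1}\mathbb Z_p[u]$. So the homotopy of $D$ is a single $\mathbb Z_p$, in degree $-3$ and weight $-1$. It follows that $WD\simeq\mathbb Z_p$ and $Wh\simeq f$. Rotating the fiber sequence and applying $W$ gives $A\to\mathbb Z_p\to WA$. This is a cofiber sequence of endofunctors of $\mathrm{Mod}_A$:
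$$1\xrightarrow{\text{unit}}gf\simeq Wgh\xrightarrow{\text{counit}}W.\tag{5}$$

There is also a cofiber sequence of endofunctors of $\mathrm{Mod}_{\mathbb Z_p}$:
$$W\xrightarrow{\text{unit}}Whg\simeq fg\xrightarrow{\text{counit}}1.\tag{6}$$
Indeed, the middle term corresponds to the bimodule $\mathbb Z_p\otimes_A\mathbb Z_p$, whose homotopy is $\mathbb Z_p$ in degrees $0$ and $3$. The second map is an isomorphism on $\pi_0$. The first is an isomorphism on $\pi_3$, because $\mathbb Z_p\to\operatorname{Hom}_A(\mathbb Z_p,\mathbb Z_p)$ is one on $\pi_0$. So (6) is the Postnikov sequence of this bimodule.

Take traces and put $Q=\langle gf\rangle\simeq\langle fg\rangle$. We obtain cofiber sequences
$$T\to Q\to WT,\qquad WR\to Q\to R.$$
By (4), the composite $T\to Q\to R$ is $q$, and the composite $WR\to Q\to WT$ is $W\tau$. The fiber of each composite is the pullback $T\times_QWR$. Hence
$$I=\operatorname{fib}(q)\simeq\operatorname{fib}(W\tau)=W\Sigma^{-1}L.\tag{7}$$

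It remains to check compatibility with $b$. The group $BG$ acts on both module categories by tensoring with invertible $A$-modules, through $BG\to BGL_1(A)$. All the functors and transformations above are $A$-linear and $\Delta$-equivariant. By naturality of traces, (7) is equivariant for $BG\rtimes\Delta$.

Tensoring with a perfect $A$-module $P$ acts on THH as multiplication by the trace of $[P]$, naturally in $P$ and in the $A$-linear category. So the resulting $\mathbb S[BG]$-module structures on $I$ and $L$ are those restricted along $\mathbb S[BG]\to K(A)\to T$. Thus (7) commutes with $b$ in $V$-homotopy. ∎

## 7. Freeness

Define connective cyclotomic spectra
$$X_0=L^{(0)},\qquad X_n=I^{(n)}\quad(1\le n\le p-1),$$
and put $N_n=V_*TC(X_n)$.

By (F1), the image of $b$ in $M$ is a cyclotomic map $S^{2p+2}\to V\otimes T$, where $V$ has the trivial cyclotomic structure. Using the product on $V$, it defines a cyclotomic map $\Sigma^{2p+2}V\otimes X\to V\otimes X$ for every cyclotomic $T$-module $X$. Since $b$ has weight one, we obtain cofiber sequences of cyclotomic spectra
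$$\Sigma^{2p+2}V\otimes X_{n-1}\xrightarrow{\ b\ }V\otimes X_n\to C_n,\qquad1\le n\le p-1.\tag{8}$$
For $n\ge2$ we use the module $I$. For $n=1$ we use the module $L$, together with (2).

**Proposition 6.** *The homotopy of $C_n$ has as a basis the images of*
$$u^n,\qquad d(u^n),\qquad\lambda u^n,\qquad\lambda\,d(u^n).$$

*Proof.* Let $n\ge2$. By Proposition 2 and Lemma 3, the first map in (8) induces multiplication by $u(c\mu+c'\lambda\theta)$ from $u^{n-1}\Lambda$ to $u^n\Lambda$. Now $c\mu+c'\lambda\theta$ is a linear polynomial in $\mu$ with invertible leading coefficient. So the map is injective, with cokernel $u^nE(\lambda,\theta)$. Since $n$ is a unit mod $p$, the four classes form a basis.

Let $n=1$. By Lemma 5, the map on homotopy is isomorphic to the one for $n=2$, shifted down by two degrees. So it is injective, and its cokernel vanishes above degree $2p+2$. In degrees at most $2p+2$, its image is $b\cdot V_0L^{(0)}$. This is spanned by $b\cdot1$, because $V_0T\to V_0L$ is onto. In the same degrees, $u\Lambda$ has basis
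$$u,\quad du,\quad\lambda u,\quad\lambda\,du,\quad b$$
by Lemma 3. The claim follows. ∎

**Proposition 7.** *For $1\le n\le p-1$, the map $b:N_{n-1}\to N_n$ is injective. Its cokernel has a basis $\sigma_n,\ \lambda\sigma_n$, where $|\sigma_n|=2n+1$.*

*Proof.* On $\pi_*C_n$, Connes' operator sends $u^n$ to $d(u^n)$ and $\lambda u^n$ to $-\lambda\,d(u^n)$. By Proposition 6, its kernel equals its image. So the Tate spectral sequence of $C_n$ vanishes at $E^3$, and the $E^3$-term of the homotopy fixed point spectral sequence is $\ker d$, in filtration zero. Both converge, as $C_n$ has only finitely many nonzero homotopy groups. By (F1), the map $TC(C_n)\to C_n$ gives an isomorphism
$$\pi_*TC(C_n)\cong\mathbb F_p\{d(u^n),\ \lambda\,d(u^n)\}\subset\pi_*C_n.\tag{9}$$

Apply TC to (8). The boundary of the first generator in (9) lies in $V_{2n-2p-2}TC(X_{n-1})$. This group is zero, because $2n-2p-2\le-4$ and $TC(X_{n-1})$ is $(-1)$-connective. So the first generator lifts to a class $\sigma_n\in N_n$.

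The image of $\sigma_n$ in the one-dimensional space $V_{2n+1}X_n$ must be $d(u^n)$. Hence $\lambda\sigma_n\in N_n$ has image $\lambda\,d(u^n)$ in $V_*X_n$, so it lifts the second generator. Thus $N_n\to\pi_*TC(C_n)$ is onto, and the long exact sequence gives the result. ∎

Choose homogeneous classes $z_1,\dots,z_{p+3}\in M^{(0)}$ lifting a basis of $Z$. By Lemma 1, we can choose $\epsilon\in N_0$ of degree one mapping to the suspension of $1\in Z$. Put $a=b\epsilon\in N_1=M^{(1)}$, a class of degree $2p+3$.

**Theorem 8.** *The $\mathbb F_p[b]$-module $M=V_*TC(ku_p)$ is free on the $4p+4$ classes*
$$z_i,\ \ az_i\quad(1\le i\le p+3),\qquad\qquad\sigma_n,\ \ \lambda\sigma_n\quad(1\le n\le p-1).$$

*Proof.* By (2), $N_n=M^{(n)}$ for $1\le n\le p-2$. Multiplication by $b$ on the successive weight summands of $M$ is given by the cycle
$$M^{(0)}\hookrightarrow N_0\xrightarrow{b}M^{(1)}\xrightarrow{b}\cdots\xrightarrow{b}M^{(p-2)}\xrightarrow{b}N_{p-1}\hookrightarrow M^{(0)}.$$
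The first and last maps are injective by Lemma 1. Their cokernels have bases $\{\epsilon z_i\}$ and $\{z_i\}$, respectively. The other maps are injective by Proposition 7, and their cokernels have bases $\{\sigma_n,\lambda\sigma_n\}$.

So $b$ acts injectively on $M$, and the listed classes form a basis of $M/bM$. Since $M$ is bounded below, they generate $M$. A nontrivial relation among them could be divided by the largest possible power of $b$, which would give a nontrivial relation in $M/bM$. Hence they form an $\mathbb F_p[b]$-basis. ∎

## 8. Proof of Theorem A

Apply $V_*$ to the cofiber sequence in (F3). The graded group $V_*\Sigma^{-1}\mathbb Z_p$ is $\mathbb F_p$ in degrees $-1$ and $2p-2$, and zero otherwise.

The map $M\to V_*\Sigma^{-1}\mathbb Z_p$ is an isomorphism in degree $-1$. It is zero in degree $2p-2$: it factors through $Z$, every class of $Z$ is the reduction of a mod $p$ homotopy class by (F2), and $\pi_{2p-2}(\Sigma^{-1}\mathbb Z_p/p)=0$.

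We obtain an exact sequence of $\mathbb F_p[b]$-modules
$$0\to\Sigma^{2p-3}\mathbb F_p\to V_*K(ku_p)\to F\to0,$$
where $F$ is the part of $M$ in non-negative degrees.

Exactly one basis element in Theorem 8 has negative degree, namely the $z_i$ of degree $-1$. Call it $\partial$. Replacing $\partial$ by $b\partial$ gives a basis of $F$. So $F$ is free of rank $4p+4=8+4(p-1)$, and in particular $b$ is not nilpotent.

The submodule $\Sigma^{2p-3}\mathbb F_p$ is killed by $b$ for degree reasons. It is the whole $b$-torsion submodule, since $F$ is free.

Finally, Lemma 4 gives $b\,(b^{p-1}+v_2)=0$ in $V_*K(ku_p)$. There is no $b$-torsion in degree $2p^2-2$, so $b^{p-1}=-v_2$. ∎

The degrees of these generators agree with those in [Au10, Theorem 8.1]. We also recover the following result of Ausoni and Rognes [AR].

**Corollary 9.** *$V_*TC(\ell)$ is a free $\mathbb F_p[v_2]$-module of rank $4p+4$.*

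*Proof.* Filter $\ell$ as in §4 and put $v=u^{p-1}$. As in (3), $\operatorname{gr}THH(\ell)$ is the free $R$-module on the classes $v^k$ and $v^kdv$, for $k\ge0$. Since $dv=(p-1)u^{p-2}du$, the map $THH(\ell)\to T^{(0)}$ is an equivalence. So $V_*TC(\ell)=M^{(0)}$. Each basis element in Theorem 8 contributes one free summand over $\mathbb F_p[b^{p-1}]=\mathbb F_p[v_2]$ to $M^{(0)}$. ∎
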